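\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,geometry,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathbf e}
\newcommand{\HN}{{\rm\textbf{[N$_\alpha$]}}}
\newcommand{\HF}{{\rm\textbf{[F$_s$]}}}
\newcommand{\HG}{{\rm\textbf{[G]}}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1}.}
\newcommand{\note}{\medskip\noindent\textbf{Note}. }

\begin{document}

\title[The sharp force regularity for L\'evy-driven Langevin processes]{On the sharp regularity of the force for kinetic Langevin processes driven by stable noises}
\author{Claude}
\date{Autonomous unpublished manuscript}

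\begin{abstract}
We determine how rough the force $F$ may be in the kinetic Langevin equation
$$dx_t=v_t\,dt,\qquad dv_t=[F(t,x_t)+\Theta(x_t,v_t)]\,dt+dL_t,$$
where $\Theta$ is Lipschitz and $L$ is an $\alpha$-stable process. For $\alpha<1$ the noise is of lower order than the drift, and scaling asks for $\frac{1-\alpha}{1+\alpha}$ derivatives of $F$. We show that, for solutions with bounded densities, the true threshold is half of this number:
$$s_\alpha=\frac{1-\alpha}{2(1+\alpha)}.$$
For every $\alpha\in(0,2)$, uniqueness in law holds when $F\in L^2_tH^s_{\rm loc}$ with $s\ge0$ and $s>s_\alpha$. The force need not be locally bounded. For $\alpha<1$, $d\ge2$ and $0<s<s_\alpha$, uniqueness fails for an explicit time-independent gradient force which is bounded and $s$-H\"older. For bounded time-independent forces above the threshold, we also prove that the semigroup killed outside $\mathscr O\times\R^d$, with $\mathscr O$ a bounded domain, is compact and irreducible, and that the conditioned process converges exponentially fast to a quasi-stationary distribution.
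\end{abstract}
\maketitle
{\small\tableofcontents}

\section{Introduction}

\subsection{Setting}

\subsubsection{Kinetic Langevin process in a rough force field}
We study the position and velocity $X_t=(x_t,v_t)\in\R^{2d}$ of a particle obeying
\begin{equation}\label{eq.Lan}
dx_t=v_t\,dt,\qquad dv_t=[F(t,x_t)+\Theta(x_t,v_t)]\,dt+dL_t .
\end{equation}
The field $\Theta$ is globally Lipschitz, with constant $\Lambda$. It contains the friction and the smooth part of the force. The field $F$ is rough, and $L$ is a L\'evy process with L\'evy measure $\nu$. The model case is the rotationally invariant $\alpha$-stable (RI$\alpha$S) process, with characteristic exponent $|\xi|^\alpha$.

Batisse, Guillin, Nectoux and Wu \cite{BGNW} developed the well-posedness and the spectral theory of such processes, with metastability in view. They allow measurable drifts when $\alpha>1$, and they assume a $C^\infty$ drift when $\alpha\le1$. There is a structural reason for a change at $\alpha=1$. In a time $t$, the noise displaces the position by about $t^{1+1/\alpha}$. The force ${\rm sign}(x)|x|^s$ moves a particle at rest at the origin by $\pm ct^{2/(1-s)}$. So the noise dominates at small scales only if
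\begin{equation}\label{eq.scal}
s>\frac{1-\alpha}{1+\alpha}.
\end{equation}
This is the kinetic version of the condition of Tanaka, Tsuchiya and Watanabe \cite{TTW}. Below it, perturbative methods break down and one does not expect uniqueness from every starting point.

The obstruction above involves a particle at rest at one special point. A typical particle moves, and it feels only an average of the force along its path. This leads to the question answered here: how much regularity does $F$ need for \eqref{eq.Lan} to define a dynamics from typical initial conditions?

\subsubsection{Regular solutions}
We use the notion of solution of the DiPerna--Lions theory \cite{DL,Amb,Fig}.

\begin{definition}
A weak solution of \eqref{eq.Lan} is an adapted c\`adl\`ag process $X$ which satisfies \eqref{eq.Lan} in integral form, on a filtered probability space on which $L$ is an $(\mathcal F_t)$-L\'evy process. It is called \emph{regular} if for all $T,A>0$ there is $C$ such that $\PP[X_t\in E]\le C|E|$ for all $t\le T$ and all Borel sets $E\subset\{|z|\le A\}$.
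\end{definition}

Changing $F$ on a Lebesgue null set does not affect regular solutions.

\subsubsection{Purpose of this work}
Set
$$s_\alpha=\frac{1-\alpha}{2(1+\alpha)}.$$
We prove the following three results.
\begin{enumerate}
\item[-] \emph{Well-posedness above $s_\alpha$} (Theorem~\ref{th.1}). If $F\in L^2_tH^s_{\rm loc}$ with $s\ge0$ and $s>s_\alpha$, regular solutions are unique in law. Under a growth condition they exist and they are the limits of the mollified dynamics.
\item[-] \emph{Ill-posedness below $s_\alpha$} (Theorem~\ref{th.2}). If $\alpha<1$, $d\ge2$ and $0<s<s_\alpha$, there is a bounded $s$-H\"older force $F=-\nabla U$ for which two regular solutions with the same initial law have different laws.
\item[-] \emph{Quasi-stationarity above $s_\alpha$} (Theorem~\ref{th.3}). For bounded time-independent forces and every $\alpha\in(0,2)$, the killed semigroup is compact and irreducible, and the conditioned process converges exponentially fast in total variation.
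\end{enumerate}
For instance, when $\alpha=1/2$, scaling asks for $1/3$ of a derivative and the true threshold is $1/6$. We leave open the endpoint $s=s_\alpha$, and the optimality of $s_\alpha$ when $d=1$. We make no uniqueness claim for weak solutions which are not regular.

\subsection{Notation}
Points of $\R^{2d}$ are written $z=(x,v)$. Coordinates are written $x^1,\dots,x^d$, and $(\ee_i)$ is the canonical basis of $\R^d$. We write $|E|$ for the Lebesgue measure of $E$, and $S_t=\sup_{u\le t}|L_u|$. The \emph{spectrum} of a function $G(t,x)$ is the support of its Fourier transform in $x$. We call $G$ \emph{band-limited} if it is square integrable in $(t,x)$ and has bounded spectrum. For a time interval $I$, $\|G\|_{L^2(I)}$ is the norm of $L^2(I\times\R^d)$. The letter $C$ denotes constants which may vary from line to line.

\subsection{Main assumptions and examples}
Let $\alpha\in(0,2)$ and $s\ge0$.
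\begin{enumerate}
\item[] \HN\ \ $\nu(d\xi)\ge c|\xi|^{-d-\alpha}\one_{|\xi|\le1}\,d\xi$ for some $c>0$.
\item[] \HF\ \ $F\in L^2_{\rm loc}(\R_+;H^s_{\rm loc}(\R^d))$.
\item[] \HG\ \ For each $T$, $|F(t,x)|\le C(1+|x|)+F_*(t,x)$ on $[0,T]\times\R^d$, with $F_*\in L^{d\vee2}([0,T]\times\R^d)$.
\end{enumerate}
Assumption \HN\ concerns only small jumps. It covers the RI$\alpha$S process and its tempered, truncated and relativistic versions. Assumption \HG\ is needed only for existence.

For $\alpha\le1$, our regularity condition holds for all H\"older forces of exponent larger than $s_\alpha$. It also holds for piecewise Lipschitz forces which jump across a fractal interface of upper Minkowski dimension less than $d-\frac{1-\alpha}{1+\alpha}$. For $\alpha>1$ it holds for every locally square integrable force.

\subsection{Main challenges}
\begin{enumerate}
\item[-] \textbf{Averaging along an unknown path}. Along a typical straight line, the time integral of a function of frequency $N$ gains a factor $N^{-1/2}$. Champagnat and Jabin \cite{CJ} introduced the use of this oscillation for Newton's equation. But the trajectories of \eqref{eq.Lan} are straight at resolution $1/N$ only for very short times. We show that the gain survives as long as neighbouring trajectories remain \emph{parallel}. Parallelism in turn follows from the gain at shorter times, and we iterate.
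\item[-] \textbf{Uniqueness without pathwise stability}. For $s<1/2$, the averaging controls trajectories at resolution $1/M$ only over times shorter than $M^{s-1/2}$. We cancel the error made in each such time interval by altering two jumps of the noise in the next one. The cost is a sum of \emph{squares} of errors, and this is the quantity that the averaging estimate bounds.
\item[-] \textbf{Non-uniqueness in the presence of noise}. We superpose a constant force and a lacunary series of plane waves. The constant force drives particles through a resonance with each wave in turn, and each resonance amplifies displacements. Below $s_\alpha$ the amplification is faster than the noise, so that a vanishing displacement has a predictable macroscopic effect.
\end{enumerate}

\section{Weak well-posedness of \eqref{eq.Lan} above the threshold}

\begin{theorem}\label{th.1}
Let $d\ge1$ and $\alpha\in(0,2)$. Assume \HN, and \HF\ with $s\ge0$ and $s>s_\alpha$.
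\begin{enumerate}
\item[a.] Two regular solutions of \eqref{eq.Lan} with the same initial law have the same law.
\item[b.] Assume also \HG. For every bounded probability density $f$ there is a regular solution with initial density $f$. Its density at time $t$ is at most $e^{d\Lambda t}\|f\|_\infty$. Its law $\PP_f$ is the weak limit of the laws obtained by mollifying $F$ in $x$.
\end{enumerate}
\end{theorem}

Let us compare this with earlier work. For $\alpha>1$, well-posedness from every point is known for measurable drifts of linear growth \cite{BGNW}, and for several classes of H\"older or singular drifts \cite{HWZ,MM,HRZ,LMP}. Critical Morrey drifts in kinetic equations are treated in \cite{JKY}. The Schauder estimates of \cite{Mar} reach some cases with $\alpha<1$, within the range \eqref{eq.scal}. On the other side, the DiPerna--Lions theory \cite{DL,Bou,Amb} and its version with degenerate jump noise \cite{Zha} require one full derivative of the drift. The closest result is \cite{CJ}, which treats the noiseless equation with $F\in H^{3/4}\cap L^\infty$. To our knowledge, no previous uniqueness result for \eqref{eq.Lan} with $\alpha<1$ covers all H\"older forces of some exponent below \eqref{eq.scal}.

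Besides \cite{CJ}, the proof borrows three known ideas. These are the use of time-integrated fields as in \cite{Dav,CG}, time intervals adapted to the frequency as in \cite{BC}, and generalized couplings as a route to weak uniqueness as in \cite{KS}.

\note In the setting of Item b, fix a bounded positive density $g$ and disintegrate $\PP_g=\int g(z)\PP_z\,dz$ along the starting point. If $f\le Cg$, then $\int f(z)\PP_z\,dz$ is the law of a regular solution, so it equals $\PP_f$. By monotone convergence and the density bound, this holds for all bounded $f$. We use this formula to define $\PP_f$ for all $f\in L^1$. A regular solution conditioned on an event of $\mathcal F_t$ of positive probability, and shifted by $t$, is again regular. Hence the family $(\PP_z)$, defined for almost every $z$, has the Markov property.

\subsection{Perturbation of a trajectory}
Let $I=[t_0,t_1]$ with $|I|\le1$. For Lipschitz curves $x,Y:I\to\R^d$, a function $G(t,x)$ and $\rho\ge0$, set
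$$\|Y\|_I=\sup_I|Y|+|I|\sup_I|\dot Y|,\qquad [G]_{x,I}=\sup_{J\subset I}\Big|\int_JG(t,x_t)\,dt\Big|,$$
where $J$ runs over intervals. For band-limited $G$, set
$$\cA_\rho(G;x,I)=\sum_{\mathbf j\in\mathbb N^d}\frac{\rho^{|\mathbf j|}}{\mathbf j!}[\partial^{\mathbf j}G]_{x,I},\qquad \cA_\rho(\nabla G;x,I)=\sum_{i=1}^d\cA_\rho(\partial_iG;x,I).$$
Note that $\cA_0(G;x,I)=[G]_{x,I}$. These quantities are seminorms in $G$. They are nondecreasing and subadditive in $I$.

\begin{lemma}\label{le.tay}
If $G$ is band-limited and $\|Y\|_I\le\rho'$, then for every interval $J\subset I$,
\begin{gather}
\cA_\rho(G;x+Y,I)\le\cA_{\rho+\rho'}(G;x,I),\label{eq.t1}\\
\Big|\int_J[G(t,x_t+Y_t)-G(t,x_t)]\,dt\Big|\le\|Y\|_I\,\cA_{\rho'}(\nabla G;x,I).\label{eq.t2}
\end{gather}
\end{lemma}

\begin{proof}
An integration by parts gives $|\int_JG(t,x_t)h_t\,dt|\le[G]_{x,I}\|h\|_I$ for scalar $h$, and the Leibniz rule gives $\|Y^{\mathbf j}\|_I\le\|Y\|_I^{|\mathbf j|}$. Expand $G(t,x_t+Y_t)$ and its derivatives in Taylor series at $x_t$. These series converge in $L^1(I)$ by Bernstein's inequality. Integrating term by term gives \eqref{eq.t2} and, with the binomial formula, \eqref{eq.t1}.
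\end{proof}

Given a force $H$ and a c\`adl\`ag path $\ell$, we say that $x$ \emph{solves $(H,\ell)$} on $I$ if
$$\dot x_t=\dot x_{t_0}+\int_{t_0}^t[H(u,x_u)+\Theta(x_u,\dot x_u)]\,du+\ell_t-\ell_{t_0},\qquad t\in I.$$
When $H$ is band-limited, this equation defines a flow of bi-Lipschitz maps of $\R^{2d}$. By Liouville's formula, their Jacobians lie in $[e^{-d\Lambda},e^{d\Lambda}]$.

\begin{lemma}\label{le.stab}
Let $H$ be band-limited. Let $x$ solve $(H+K,\ell)$ and let $x+Y$ solve $(H,\ell+\ell^0)$, where $\ell^0_{t_0}=0$. Set
$$Y^0_t=Y_{t_0}+\int_{t_0}^t(\dot Y_{t_0}+\ell^0_u)\,du,\qquad \eta=|I|\big(\Lambda+\cA_\rho(\nabla H;x,I)\big),\qquad k=|I|\,[K]_{x,I},$$
where $\rho>0$. If $\eta\le1/4$ and $\|Y^0\|_I+4k\le\rho/3$, then $\|Y-Y^0\|_I\le4\eta\|Y^0\|_I+4k$.
\end{lemma}

\begin{proof}
The function $\phi(t)=\sup_{[t_0,t]}|Y-Y^0|+|I|\sup_{[t_0,t]}|\dot Y-\dot Y^0|$ is continuous and vanishes at $t_0$. Suppose that $\phi(t)\le\rho/2$. Subtracting the two equations and using \eqref{eq.t2} on $[t_0,t]$, we get
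$$\phi(t)\le2|I|\sup_{[t_0,t]}|\dot Y-\dot Y^0|\le2\eta\big(\|Y^0\|_I+\phi(t)\big)+2k .$$
Thus $\phi(t)\le4\eta\|Y^0\|_I+4k\le\rho/3$. By continuity, this holds on all of $I$.
\end{proof}

\subsection{Averaging along parallel trajectories}
Fix $\delta\in(0,1/10)$. For $N\in2^{\mathbb N}$, let $R\in2^{\mathbb N}$ be defined by $N^\delta\le R<2N^\delta$. Let $\mathcal B_N$ be the space of band-limited functions with spectrum in $\{N/2\le|k|\le N\}$. The operators $N^{-|\mathbf j|}\partial^{\mathbf j}$ are $L^2$ contractions of $\mathcal B_N$. By Minkowski's inequality we therefore have the following principle, where $x$ is a curve depending on a parameter in a measure space:
\begin{equation}\label{eq.mink}
\begin{gathered}
\text{if }\big\|[G]_{x,I}\big\|_{2}\le c\|G\|_{L^2(I)}\text{ for all }G\in\mathcal B_N,\\
\text{then }\big\|\cA_{1/N}(G;x,I)\big\|_2\le e^dc\|G\|_{L^2(I)}\text{ for all }G\in\mathcal B_N.
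\end{gathered}
\end{equation}
The same holds for the class of functions with spectrum in $\{|k|\le N\}$.

Fix a band-limited $H$ and a path $\ell$. Let $x(z)$ solve $(H,\ell)$ on $I$ with data $z\in\R^{2d}$ at the left endpoint of $I$. Define the set of \emph{tame} data
$$\cT(I,\rho,A)=\Big\{z:\ \sup_I|(x(z),\dot x(z))|\le A,\quad |I|\big(\Lambda+\cA_\rho(\nabla H;x(z),I)\big)\le R^{-3}\Big\}.$$

\begin{proposition}\label{pr.av}
There are $C$ and $N_*$, depending only on $d,\delta,\Lambda,A$, such that for $N\ge N_*$ and $G\in\mathcal B_N$,
$$\int_{\cT(I,R^3/N,A)}[G]^2_{x(z),I}\,dz\le CN^{-1+4\delta}\|G\|^2_{L^2(I)}.$$
\end{proposition}

It is essential that $C$ depends neither on $H$ nor on $\ell$.

\begin{proof}
Let $\mathcal K(I,\rho,A)$ be the best constant in $\int_{\cT(I,\rho,A)}[G]^2_{x(z),I}\,dz\le\mathcal K\|G\|^2_{L^2(I)}$, for $G\in\mathcal B_N$. The Cauchy--Schwarz inequality in time and the Jacobian bound give
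\begin{equation}\label{eq.K0}
\mathcal K(I,\rho,A)\le CA^d|I|.
\end{equation}
Suppose that $|I|\ge R^3/N$ and $\rho\ge12R^2/N$. Cut $I$ into $R$ equal intervals $I'$, called cells. We claim that for every integer $m\ge1$,
\begin{equation}\label{eq.K1}
\mathcal K(I,\rho,A)\le C_m(\log R)^2\Big(\max_{I'}\mathcal K(I',\rho/2,A+1)+(A+1)^{2d}R^{-2m}N^d\Big).
\end{equation}
Choose $m$ with $2m\delta\ge d+1$. Starting from $\rho=R^3/N$, at most $1/\delta$ applications of \eqref{eq.K1} lead to intervals shorter than $R^3/N$, where we use \eqref{eq.K0}. This gives the bound $C(\log R)^{2/\delta}R^3/N$, and hence the proposition. It remains to prove \eqref{eq.K1}.

\step1 Boxes of parallel trajectories. Equip $\R^{2d}$ with the norm $|y|+|I||w|$. Let $(z_i)$ be a maximal $R^2/N$-separated subset of $\cT(I,\rho,A)$, and let $B_i$ be the ball of centre $z_i$ and radius $2R^2/N$. These balls have bounded overlap. For $z=z_i+(y,w)\in B_i$, set
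$$\gamma_t(z)=x_t(z_i)+y+(t-t_0)w .$$
Apply Lemma~\ref{le.stab} with $K=0$, $\ell^0=0$, $\eta\le R^{-3}$ and $\|Y^0\|_I\le4R^2/N$. For $R\ge16$ we get
\begin{equation}\label{eq.par}
\|x(z)-\gamma(z)\|_I\le1/N,\qquad\|x(z)-x(z_i)\|_I\le5R^2/N\le\min(\rho/2,|I|).
\end{equation}
By \eqref{eq.t1}, $B_i\subset\cT(I,\rho/2,A+1)$. In particular, the flow maps $\bigcup_iB_i$ into $\cT(I',\rho/2,A+1)$ for each cell $I'$.

\step2 Almost orthogonality in a box. Fix a smooth $\chi$ with $\one_{|y|+|w|\le1}\le\chi\le\one_{|y|+|w|\le2}$, and set $\chi_i(z)=\chi(Ny/R^2,N|I|w/R^2)$. Let $t,t'\in I$ with $|t-t'|\ge|I|/R$. The constant vector field
$$D_j=\frac{\partial_{w^j}-(t'-t_0)\partial_{y^j}}{t-t'}$$
satisfies $D_j\gamma_{t'}=0$ and $D_j\gamma_t=\ee_j$. Each application of $D_j$ to $\chi_i$ costs a factor $CN/R$. Write $G=\Delta^m(\Delta^{-m}G)$ and integrate by parts $2m$ times. Bernstein's inequality gives $\|\Delta^{-m}G(t)\|_\infty\le C_mN^{d/2-2m}\|G(t)\|_2$, so that
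\begin{equation}\label{eq.orth}
\Big|\int\chi_i\,G(t,\gamma_t)\cdot G(t',\gamma_{t'})\,dz\Big|\le C_mR^{-2m}N^d|B_i|\,\|G(t)\|_2\|G(t')\|_2 .
\end{equation}
Every subinterval of $I$ is a union of at most two pieces of cells and at most $2\log_2R$ dyadic blocks of cells. Hence
$$[G]^2_{\gamma,I}\le C\sum_{I'}[G]^2_{\gamma,I'}+C\log R\sum_{\text{blocks }J}\Big|\sum_{I'\subset J}\int_{I'}G(t,\gamma_t)\,dt\Big|^2 .$$
Expand the last square. Pairs of equal or adjacent cells contribute at most $3\sum_{I'\subset J}[G]^2_{\gamma,I'}$, and \eqref{eq.orth} applies to all other pairs. Each cell lies in $1+\log_2R$ blocks. Therefore
\begin{equation}\label{eq.box}
\int\chi_i[G]^2_{\gamma,I}\,dz\le C_m(\log R)^2\Big(\sum_{I'}\int\chi_i[G]^2_{\gamma,I'}\,dz+R^{-2m}N^d|B_i|\,\|G\|^2_{L^2(I)}\Big).
\end{equation}

\step3 Summation. By \eqref{eq.par} and \eqref{eq.t1}, $[G]_{\gamma(z),I'}\le\cA_{1/N}(G;x(z),I')$. Using the bounded overlap, Step 1, the Jacobian bound and \eqref{eq.mink}, we obtain
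$$\sum_i\int\chi_i[G]^2_{\gamma,I'}\,dz\le C\,\mathcal K(I',\rho/2,A+1)\|G\|^2_{L^2(I')} .$$
Moreover $\sum_i|B_i|\le C(A+1)^{2d}$. Summing \eqref{eq.box} over $i$, we find that $\sum_i\int\chi_i[G]^2_{\gamma,I}\,dz$ is at most the right-hand side of \eqref{eq.K1} times $\|G\|^2_{L^2(I)}$. Finally, $\sum_i\chi_i\ge1$ on $\cT(I,\rho,A)$, and $[G]_{x(z),I}\le\cA_{1/N}(G;\gamma(z),I)$ on $B_i$. A second use of \eqref{eq.mink} gives \eqref{eq.K1}.
\end{proof}

\subsection{Averaging along regular solutions}\label{sec.boot}
Since $s_\alpha<1/2$, we may assume that $s\le1/2$. Set
$$\sigma=\tfrac12-s\in[0,\tfrac12],\qquad\text{so that}\qquad s>s_\alpha\iff\sigma<\frac\alpha{1+\alpha}.$$
Let $X=(x,v)$ be a regular solution. Fix an integer $T$ and $A>0$, and let $\Omega_A=\{\sup_{[0,T]}|X_t|\le A\}$. In this subsection and the next, $F$ is replaced by its product with a smooth compactly supported function of $x$ equal to $1$ on $\{|x|\le A\}$. Then $F\in L^2([0,T];H^s)$, and $x$ solves $(F,L)$ on $\Omega_A$.

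For $M\in2^{\mathbb N}$, let $F_{\le M}$ be the Fourier truncation of $F$ to $\{|k|\le M\}$. Set
$$q_M(I)=\cA_{1/M}(\nabla F_{\le M};x,I)+M[F-F_{\le M}]_{x,I}.$$
For $\tau\in2^{-\mathbb N}$ and a function $q$ of intervals, let $|q|_\tau^2=\sum_Iq(I)^2$, where the sum is over the dyadic intervals $I\subset[0,T]$ of length $\tau$.

\begin{proposition}\label{pr.boot}
For all $b\in(\sigma,1]$ and $\epsilon>0$, almost surely on $\Omega_A$,
\begin{equation}\label{eq.Q}
\sup_{M,\tau}\ \frac{|q_M|_\tau}{M^{\sigma+\epsilon}(1+\tau M^b)^{1/2}}<\infty .
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathsf Q(b)$ be the statement that \eqref{eq.Q} holds for every $\epsilon>0$. We prove $\mathsf Q(1)$. We then prove that, for $b\in(\sigma,1]$, $\mathsf Q(b)$ implies $\mathsf Q(b')$ whenever $\frac{2\sigma+b}3<b'<1$. This suffices, because the iterates of $b\mapsto\frac{2\sigma+b}3$ decrease to $\sigma$.

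\step1 Proof of $\mathsf Q(1)$. Since $X$ is regular, every square integrable $G$ satisfies
\begin{equation}\label{eq.triv}
\E\big[\one_{\Omega_A}[G]^2_{x,I}\big]\le C|I|\,\|G\|^2_{L^2(I)} .
\end{equation}
With \eqref{eq.mink}, this gives $\E[\one_{\Omega_A}|q_M|_\tau^2]\le C\tau M^{2-2s}=C\tau M^{1+2\sigma}$. When $b=1$, the sum over $M,\tau$ of the squared ratios in \eqref{eq.Q} thus has expectation at most $C\sum_MM^{-2\epsilon}\log(2M)<\infty$ on $\Omega_A$.

\step2 Transfer of Proposition~\ref{pr.av} to $X$. Let $N$ be large, $M=N/(2R^3)$ and $1/N\le|I|\le1$. Define the event
$$\mathscr E(N,I)=\Omega_A\cap\big\{|I|(\Lambda+q_M(I))\le R^{-4}\big\}.$$
Let $\tilde x$ solve $(F_{\le M},L)$ on $I$ with data $X_{t_0}$. On $\mathscr E(N,I)$, Lemma~\ref{le.stab} with $\rho=1/M$ and $Y^0=0$ gives $\|\tilde x-x\|_I\le4R^{-4}/M\le1/N$. By \eqref{eq.t1}, on this event,
$$X_{t_0}\in\cT(I,R^3/N,A+1)\qquad\text{and}\qquad[G]_{x,I}\le\cA_{1/N}(G;\tilde x,I),$$
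where the tame set is that of $(F_{\le M},L)$. Now $X_{t_0}$ has a locally bounded density and is independent of the increments of $L$ on $I$. We condition on these increments and apply Proposition~\ref{pr.av} and \eqref{eq.mink}. This gives
\begin{equation}\label{eq.gain}
\E\big[\one_{\mathscr E(N,I)}[G]^2_{x,I}\big]\le CN^{-1+4\delta}\|G\|^2_{L^2(I)},\qquad G\in\mathcal B_N .
\end{equation}

\step3 The induction. Assume $\mathsf Q(b)$, and let $b'$ be as above. Then $b'>\sigma$ and $\frac32b'>\sigma+\frac b2$. For dyadic $I$ with $|I|\le N^{-b'}$, and $M\le N$, we have on $\Omega_A$
$$|I|q_M(I)\le C(\omega)N^{\sigma+\epsilon}\big(N^{-b'}+N^{b/2-3b'/2}\big).$$
So if $\delta$ is small, then almost surely on $\Omega_A$ and for all large $N$, the event $\mathscr E(N,I)$ holds for all dyadic $I$ with $1/N\le|I|\le N^{-b'}$.

Let $F_1=F_{\le1}$ and $F_N=F_{\le N}-F_{\le N/2}$ for $N\ge2$. Set
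$$a_N(I)=\cA_{1/N}(\nabla F_N;x,I)+N[F_N]_{x,I}.$$
We have $\|F_N\|_{L^2}\le CN^{-s}$. By \eqref{eq.gain} and \eqref{eq.mink}, the expectation of $\sum_I\one_{\mathscr E(N,I)}a_N(I)^2$, summed over dyadic $I$ with $1/N\le|I|\le N^{-b'}$, is at most $CN^{2\sigma+4\delta}\log N$. By \eqref{eq.triv}, the expectation of $\one_{\Omega_A}\sum_{|I|<1/N}a_N(I)^2$ is at most $CN^{2\sigma}$, and the sum over all dyadic $I$ is finite for each fixed $N$. Multiplying by $N^{-2\sigma-6\delta}$ and summing over $N$, we deduce that almost surely on $\Omega_A$,
$$|a_N|_\tau\le C(\omega)N^{\sigma+3\delta}\qquad\text{for all $N$ and all }\tau\le N^{-b'}.$$
Subadditivity and the Cauchy--Schwarz inequality then give
$$|a_N|_\tau\le C(\omega)N^{\sigma+3\delta}(1+\tau N^{b'})^{1/2}\qquad\text{for all $N$ and }\tau .$$
By \eqref{eq.triv}, $[F-F_{\le N}]_{x,I}\to0$ in probability on $\Omega_A$. Hence $q_M\le\sum_N\min(1,M/N)\,a_N$. For small $\delta$ we have $0<\sigma+3\delta<1-b'/2$, so the resulting series is bounded by a multiple of its term $N=M$. As $\delta$ is arbitrarily small, $\mathsf Q(b')$ follows.
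\end{proof}

\subsection{Proof of Item a in Theorem~\ref{th.1}}
Fix $b$ with $\sigma<b<\frac\alpha{1+\alpha}$. For large $M\in2^{\mathbb N}$, let $\tau$ be the dyadic number with $M^{-b}/2<\tau\le M^{-b}$. Set $r=(M\tau)^{-1}$, $t_j=j\tau$, $I_j=[t_j,t_{j+1}]$ and $D_j=\tau(\Lambda+q_M(I_j))$. As $M\to\infty$,
\begin{equation}\label{eq.two}
r\to0,\qquad\sum_jD_j^2\to0\ \text{ a.s. on }\Omega_A,\qquad\tau r^{-\alpha}\ge cM^{\alpha-b(1+\alpha)}\to\infty .
\end{equation}
The second property follows from Proposition~\ref{pr.boot}, since $b>\sigma$. The third says that each $I_j$ contains many jumps of size $r$.

\step1 Gaussian jumps. Let $\pi$ be $c_0r^{-\alpha}$ times the law $\mathcal N(0,r^2{\rm Id})$. By \HN, we have $\one_{|\xi|\le1}\pi\le\nu$ for some $c_0>0$ independent of $r$. Enlarge the probability space as follows. Select each jump $\xi$ of $L$ independently with probability $\frac{d(\one_{|\cdot|\le1}\pi)}{d\nu}(\xi)$, and add an independent Poisson point process of intensity $dt\,\one_{|\xi|>1}\pi(d\xi)$. The selected jumps and the added points form a Poisson point process $\Pi$ of intensity $dt\,\pi(d\xi)$, and
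\begin{equation}\label{eq.dec}
L_t=L'_t+\sum_{(\theta,\xi)\in\Pi,\ \theta\le t}\xi\,\one_{|\xi|\le1},
\end{equation}
where $L'$ is a L\'evy process independent of $\Pi$. In the enlarged filtration $(\mathcal G_t)$, the increments of $(L',\Pi)$ after time $t$ are independent of $\mathcal G_t$.

Let $(\theta_j,\xi_j)$ and $(\theta'_j,\xi'_j)$ be the first points of $\Pi$ in the first third and in the last third of $I_j$, when they exist. Let $\mathscr N$ be the event that they exist for every $j$ and that all marks of $\Pi$ on $[0,T]$ satisfy $|\xi|\le1/2$. By \eqref{eq.two}, $\PP[\mathscr N]\to1$.

\step2 The controlled process. Fix a small $\epsilon>0$. We construct, one interval after the other, a point process $\hat\Pi$ in which the marks $\xi_j,\xi'_j$ are replaced by $\xi_j+h_j,\xi'_j+h'_j$. Let $\hat L$ be given by \eqref{eq.dec} with $\hat\Pi$ in place of $\Pi$. Let $\hat x$ solve $(F_{\le M},\hat L)$ with data $X_0$, let $\hat X=(\hat x,\dot{\hat x})$, and set $Y=\hat x-x$. The shifts are defined by
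\begin{equation}\label{eq.ctrl}
\dot Y_{t_j}+h_j+h'_j=0,\qquad Y_{t_j}+\tau\dot Y_{t_j}+(t_{j+1}-\theta_j)h_j+(t_{j+1}-\theta'_j)h'_j=0 .
\end{equation}
We take $h_j=h'_j=0$ instead if one of the two points is missing, or if \eqref{eq.ctrl} would make $r^{-2}\sum_{i\le j}(|h_i|^2+|h'_i|^2)$ exceed $\epsilon$. Since $\theta'_j-\theta_j\ge\tau/3$, the solution of \eqref{eq.ctrl} satisfies
\begin{equation}\label{eq.h}
|h_j|+|h'_j|\le Cr\,e_j,\qquad\text{where }e_j=M\big(|Y_{t_j}|+\tau|\dot Y_{t_j}|\big).
\end{equation}

\step3 The law of $\hat X$. Condition on $\mathcal G_{t_j}$, on the increments of $L'$ in $I_j$, and on the times of the points of $\Pi$ in $I_j$. Then $h_j,h'_j$ are known, and the marks in $I_j$ are independent with law $\mathcal N(0,r^2{\rm Id})$. Set
$$\mathcal Z=\prod_j\exp\Big(-\frac{h_j\cdot\xi_j+h'_j\cdot\xi'_j}{r^2}-\frac{|h_j|^2+|h'_j|^2}{2r^2}\Big).$$
Apply the Gaussian shift formula successively on each interval. It shows that $\E\mathcal Z=1$ and $\E\mathcal Z^2\le e^\epsilon$, and that the law of $(X_0,L',\hat\Pi)$ under $\mathcal Z\,d\PP$ is the law of $(X_0,L',\Pi)$ under $\PP$. Let $X^M$ be the strong solution of \eqref{eq.Lan} with force $F_{\le M}$ and the initial law of $X$. For every measurable functional $\Psi$ of the path on $[0,T]$ with $|\Psi|\le1$, we obtain
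\begin{equation}\label{eq.tv}
|\E\Psi(\hat X)-\E\Psi(X^M)|\le\E|\mathcal Z-1|\le(e^\epsilon-1)^{1/2}.
\end{equation}

\step4 The distance between $\hat X$ and $X$. Work on the event $\Omega_A\cap\mathscr N\cap\{\sum_jD_j^2\le\epsilon^2\}$. We claim that \eqref{eq.ctrl} is used at every step and that $e_{j+1}\le6D_j$. We have $e_0=0$. Suppose that the claim holds at the steps before $j$. By \eqref{eq.h}, the total cost including step $j$ is at most $C\sum_{i\le j}e_i^2\le C\epsilon^2\le\epsilon$. So \eqref{eq.ctrl} is used at step $j$, and the shifted marks stay in the unit ball.

Apply Lemma~\ref{le.stab} on $I_j$ with $H=F_{\le M}$, $\rho=1/M$ and $\ell^0=h_j\one_{[\theta_j,\infty)}+h'_j\one_{[\theta'_j,\infty)}$. Here $\eta\le D_j$, $k\le D_j/M$ and $\|Y^0\|_{I_j}\le Ce_j/M\le C\epsilon/M$, so the hypotheses hold for small $\epsilon$. By \eqref{eq.ctrl}, $Y^0$ and $\dot Y^0$ vanish at $t_{j+1}$. Thus
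$$e_{j+1}\le M\|Y-Y^0\|_{I_j}\le6D_j ,$$
which proves the claim. We also obtain $\|Y\|_{I_j}\le1/M$ for all $j$, and hence $\sup_{[0,T]}|\hat X-X|\le r$.

\step5 Conclusion. Assume that $\Psi$ is also Lipschitz for the uniform norm. Combine \eqref{eq.two}, \eqref{eq.tv} and Step 4, and then let $\epsilon\to0$. This gives
$$\limsup_{M\to\infty}|\E\Psi(X)-\E\Psi(X^M)|\le2\PP[\Omega_A^c].$$
The law of $X^M$ depends on $X$ only through its initial law. If $X'$ is another regular solution with the same initial law, it follows that
$$|\E\Psi(X)-\E\Psi(X')|\le2\PP\big[\sup\nolimits_{[0,T]}|X|>A\big]+2\PP\big[\sup\nolimits_{[0,T]}|X'|>A\big].$$
Letting $A\to\infty$ shows that $X$ and $X'$ have the same finite-dimensional distributions. \qed

\subsection{Proof of Item b in Theorem~\ref{th.1}}
The following lemma will be used again in Section~\ref{sec.non}.

\begin{lemma}\label{le.comp}
Let $F^n\to F$ in $L^2_{\rm loc}$, with \HG\ holding uniformly in $n$. Let $X^n$ be adapted c\`adl\`ag processes with a common initial law, such that
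$$x^n_t=x^n_0+\int_0^tv^n_u\,du+\varepsilon^n_t,\qquad v^n_t=v^n_0+\int_0^t[F^n(u,x^n_u)+\Theta(X^n_u)]\,du+L_t ,$$
where $\varepsilon^n\to0$ uniformly in $(t,\omega)$. Assume that the density of $X^n_t$ is at most $m(t)$, with $m$ locally bounded. Then the laws of $X^n$ are tight, and each limit point is the law of a regular solution with the same density bound.
\end{lemma}

\begin{proof}
Fix $T,a>0$ and set $U^n=(x^n-\varepsilon^n,v^n-L)$. On $\{S_T\le a\}$ and for $n$ large,
$$\frac d{dt}\log(2+a+|U^n_t|)\le C+\frac{F^n_*(t,x^n_t)}{1+|v^n_t|}.$$
The last term is at most $1$ unless $|v^n_t|\le F^n_*(t,x^n_t)$. By the density bound, its expectation is at most $1+C\int F^n_*(t,x)^{d\vee2}dx$. Hence $\sup_{[0,T]}|X^n|$ is bounded in probability. For every $A$ and $H$, the density bound also gives
\begin{equation}\label{eq.kry}
\E\int_0^T|H(t,x^n_t)|^2\one_{|X^n_t|\le A}\,dt\le C_A\|H\|^2_{L^2([0,T]\times\{|x|\le A\})} .
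\end{equation}
Taking $H=F^n$, we see that $U^n$ is bounded in probability in $C^{1/2}([0,T])$. So $(U^n,L)$ is tight. The density bound passes to any limit point, and so does \eqref{eq.kry}. The same is true of the independence between the past and the future increments of $L$. To pass to the limit in the equation, replace $F^n$ and $F$ by a bounded continuous function close to $F$ in $L^2_{\rm loc}$, and bound the errors by \eqref{eq.kry}.
\end{proof}

Let $F^n$ be mollifications of $F$ in $x$, and let $X^n$ be the corresponding strong solutions with initial density $f$. For each path of the noise, the flow at time $t$ has Jacobian at least $e^{-d\Lambda t}$. So Lemma~\ref{le.comp} applies with $m(t)=e^{d\Lambda t}\|f\|_\infty$. By Item a, there is only one limit point. This completes the proof of Theorem~\ref{th.1}. \qed

\section{Failure of uniqueness below the threshold}\label{sec.non}

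\begin{theorem}\label{th.2}
Let $d\ge2$, $\alpha\in(0,1)$ and $0<s<s_\alpha$. Let $L$ be the RI$\alpha$S process and $\Theta=0$. There is $U\in C^1(\R^d)$, with $\nabla U$ bounded and $s$-H\"older, such that \eqref{eq.Lan} with $F=-\nabla U$ has two weak solutions with the following properties. Both start from the uniform law on the same ball, both have uniformly bounded densities, and their laws at some time $T>0$ are different.
\end{theorem}

Since $C^{s'}\subset H^s_{\rm loc}$ for $s'>s$, the exponent $s_\alpha$ in Theorem~\ref{th.1} cannot be lowered. The potential is a multiscale version of the one-dimensional potential $x+N^{-1-s}h(Nx)$ of \cite[Section 3]{CJ}. It is used there to show that a stability estimate fails for the noiseless flow, in a situation where uniqueness holds. The link between oscillations at vanishing scales and non-uniqueness of bounded solutions is familiar from \cite{Dep}.

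\note Conditioning on $X_0$ shows that uniqueness in law fails for a set of starting points of positive measure. In particular, the weak well-posedness theorem of \cite{BGNW} for bounded drifts does not extend to any $\alpha<1$ when $d\ge2$, even for continuous gradient forces and almost every starting point. The two densities are also distinct bounded solutions, with the same initial datum, of
$$\partial_tf+v\cdot\nabla_xf-\nabla U\cdot\nabla_vf+(-\Delta_v)^{\alpha/2}f=0 .$$

\subsection{The potential}
Set again $\sigma=\frac12-s$. The condition $s<s_\alpha$ reads $\sigma(1+1/\alpha)>1$. Choose $\eta\in(1,1/\alpha)$ and $\beta$ with $1<\beta<\sigma(1+\eta)$. Let $\epsilon_0=\min(s,\sigma)/10$. For $q\in(0,1)$, define $b$ by
$$\sigma-bq=\beta(1-q).$$
Then $b<\sigma$, and $b\to\sigma$ as $q\to1$. We fix $q$ so close to $1$ that
\begin{equation}\label{eq.param}
bq(1+\eta)>\beta,\qquad\sigma-b\le\epsilon_0,\qquad q^{-1}-q\le\epsilon_0 .
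\end{equation}
For $N_0$ large and $m\ge0$, set
$$N_m=N_0^{q^{-m}},\qquad c_m=N_m^{-b},\qquad k_m=\ee_1-c_m\ee_2,\qquad T=(c_0c_1)^{1/2},$$
and define
$$U(x)=-x^1+\sum_{m\ge1}N_m^{-1-s}\cos(N_mk_m\cdot x),\qquad F^n(x)=\ee_1+\sum_{m=1}^nN_m^{-s}\sin(N_mk_m\cdot x)\,k_m .$$
The series is lacunary. So the fields $F^n$ are bounded in $C^s$ and converge uniformly to $F=-\nabla U$. For $m\ge1$ we write
$$\Gamma_m=c_{m-1}N_m^\sigma=(N_m/N_{m-1})^\beta .$$
In this section, constants do not depend on $N_0,m,n$. The notation $o(1)$ refers to $N_0\to\infty$ and is uniform in all other variables. For example, $F^n=\ee_1+o(1)$. Since $\eta<1/\alpha$, we have $t^{-\eta}L_t\to0$ almost surely as $t\to0$, and so
\begin{equation}\label{eq.small}
\PP\big[\,|L_t|\le t^\eta\text{ for all }t\le T\,\big]=1-o(1).
\end{equation}

\subsection{A cascade of resonances}
Fix $n\ge1$, and define the velocity window
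$$V_n=\{v:\ 0\le v^1\le c_n/10,\ \ 1\le v^2\le2,\ \ |v^j|\le1\text{ for }j\ge3\}.$$
For $z\in\R^d\times V_n$, let $\bar x$ be the solution on $\R$ of $\ddot{\bar x}=F^n(\bar x)$ with data $z$ at time $0$. For $1\le l\le n$, the function $y_l=k_l\cdot\bar x$ satisfies $\ddot y_l\in[0.9,1.1]$ and $\dot y_l(0)\in[-2c_l,-0.9c_l]$. So $\dot y_l$ has a unique zero $t_l$, and $t_l\in[c_l/2,3c_l]$. This is the time of resonance with the $l$-th wave. Set
$$\kappa_l=\int_\R e^{iN_ly_l}dt,\qquad P_l(t)=\int_{-\infty}^te^{iN_ly_l}dt'-\kappa_l\one_{t\ge t_l},\qquad\mu_l=N_l^{1/2}\,{\rm Re}\,\kappa_l .$$
By van der Corput's lemma these improper integrals converge, and
\begin{equation}\label{eq.vdc}
|P_l(t)|\le C\min\big(N_l^{-1/2},(N_l|t-t_l|)^{-1}\big).
\end{equation}
We also have
\begin{equation}\label{eq.sp}
N_l^{1/2}\kappa_l=\big(2\pi/\ddot y_l(t_l)\big)^{1/2}e^{i(N_ly_l(t_l)+\pi/4)}+O(N_l^{-s/10}).
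\end{equation}
Indeed, $\ddot y_l$ is $s$-H\"older on $[-1,1]$. On $\{|t-t_l|\le N_l^{-1/2+s/10}\}$ we replace $y_l$ by its second order Taylor polynomial, with a phase error $O(N_l|t-t_l|^{2+s})$. Outside this interval we use \eqref{eq.vdc}, and its analogue for the quadratic phase.

We say that $z$ is \emph{good} if $|\mu_m|\ge1/\log N_m$ for all $1\le m\le n$.

\begin{lemma}\label{le.good}
The good points make up a proportion $1-o(1)$ of $[-1,1]^d\times V_n$.
\end{lemma}

\begin{proof}
Suppose that $|\mu_m|<1/\log N_m$. By \eqref{eq.sp}, the trajectory crosses the hyperplane $\{k_m\cdot v=0\}$ at a point where $|z|\le C$ and $|\cos(N_mk_m\cdot x+\pi/4)|\le1/\log N_m$. These points form a set of area at most $C/\log N_m$. The flow preserves volume and crosses the hyperplane with normal speed at most $2$. Each trajectory spends a time at most $c_n$ in $\R^d\times V_n$. So the corresponding initial points have measure at most $Cc_n/\log N_m$. Finally, $|V_n|\ge c_n/10$ and $\sum_m1/\log N_m=o(1)$.
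\end{proof}

Let $X^n(z)$ be the solution of \eqref{eq.Lan} with force $F^n$ and starting point $z$. Define
$$\varphi(x,v)=\exp\big(ic_0N_0^\beta v^1\big),\qquad h_n(t,z)=\E\,\varphi\big(X^n_{T-t}(z)\big).$$
For $u\in\R$, we write $z\oplus u=(x+u\ee_1,v)$.

\begin{proposition}\label{pr.osc}
Let $z\in\R^d\times V_n$ be good and $t\in[0,T/2]$. There are $\delta\in(0,1/N_n]$, $\vartheta\in\R$ and a sign such that
$$h_n(t,z\oplus u)=e^{i\vartheta}e^{\pm iu/\delta}+o(1)\qquad\text{for }|u|\le\delta .$$
\end{proposition}

\begin{proof}
Steps 1 and 2 hold for every $z\in\R^d\times V_n$, good or not. Let $\bar x+Y$ solve $(F^n,\ell)$ with data $z\oplus u$, where $\ell_0=0$, and set $W=\dot Y$. Put $a_n=0$, $a_m=(c_mc_{m+1})^{1/2}$ for $0<m<n$, and $a_0=T-t$. The interval $J_m=[a_m,a_{m-1}]$ contains $t_m$ and no other resonance. Define
$$E_m=|Y_{a_m}|+c_m|W_{a_m}|,\qquad\zeta_m=Y^1_{a_m}+(t_m-a_m)W^1_{a_m},\qquad\varepsilon_m=c_m\sup_{[0,a_{m-1}]}|\ell| .$$
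For $m=0$ we keep the definition of $E_0$, and we set $t_0=c_0$ and $\zeta_0=c_0W^1_{a_0}$.

\step1 One resonance. Fix $1\le m\le n$, and write $N=N_m$ and $w=\sup_{J_m}|W|$. Let $H_l=e^{iN_lk_l\cdot Y}-1$, so that $|H_l|\le2N_l|Y|$ and $|\dot H_l|\le2N_l|W|$. For $t'\in J_m$, the $l$-th wave contributes to $W_{t'}-W_{a_m}$ the amount
\begin{multline*}
N_l^{-s}k_l\,{\rm Im}\int_{a_m}^{t'}e^{iN_ly_l}H_l\\
=N_l^{-s}k_l\,{\rm Im}\Big(\kappa_lH_l(t_l)\one_{a_m<t_l\le t'}+\big[P_lH_l\big]_{a_m}^{t'}-\int_{a_m}^{t'}P_l\dot H_l\Big).
\end{multline*}
On $J_m$ we have $|Y|\le a_{m-1}(w+E_m/c_m)$. The distance from $t_l$ to $J_m$ is at least $a_m/2$ if $l>m$, and at least $c_l/4$ if $l<m$. By \eqref{eq.vdc} and \eqref{eq.param}, the waves $l\ne m$ contribute at most
$$Ca_{m-1}\Big(\sum_{m<l\le n}\frac{N_l^{-s}}{a_m}+\sum_{l<m}N_l^{b-s}\Big)\Big(w+\frac{E_m}{c_m}\Big)\le CN^{-2\epsilon_0}\Big(w+\frac{E_m}{c_m}\Big).$$
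For $l=m$, we use $|Y_{t'}|\le|Y_{t_m}|+|t'-t_m|w$, together with $|P_m(a_m)|\le C/(Nc_m)$ and $\int_{J_m}|P_m|\le CN^{-1}\log N$. Altogether,
\begin{multline}\label{eq.W}
W_{t'}=W_{a_m}+N^{-s}\,{\rm Im}\big(\kappa_mH_m(t_m)\big)k_m\one_{t'\ge t_m}\\
+O\Big(N^{1-s}|P_m(t')||Y_{t_m}|+N^{-2\epsilon_0}\Big(w+\frac{E_m}{c_m}\Big)+\frac{\varepsilon_m}{c_m}\Big).
\end{multline}
Taking the supremum gives $c_mw\le C(E_m+\varepsilon_m+N^{\sigma-b}|Y_{t_m}|)$. Insert this in \eqref{eq.W}, integrate over $[a_m,t_m]$ and use $\sigma-b\le\epsilon_0$. We get
$$|Y_{t_m}-Y_{a_m}-(t_m-a_m)W_{a_m}|\le CN^{-\epsilon_0}(E_m+|Y_{t_m}|)+C\varepsilon_m .$$
Hence $|Y_{t_m}|\le C(E_m+\varepsilon_m)$ and $w\le CN^\sigma(E_m+\varepsilon_m)$. In particular,
\begin{equation}\label{eq.up}
E_{m-1}\le C\Gamma_m(E_m+\varepsilon_m).
\end{equation}

Now let $\ell=0$, and set $\gamma=\min(\sigma-b,b(1-q)/2)>0$. The estimates above give $k_m\cdot Y_{t_m}=\zeta_m+O(N^{-\gamma}E_m)$, and we have $H_m(t_m)=iNk_m\cdot Y_{t_m}+O(N^2E_m^2)$. So \eqref{eq.W} at $t'=a_{m-1}$ yields
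$$W_{a_{m-1}}=N^\sigma\big(\mu_m\zeta_m\ee_1+O((N^{-\gamma}+NE_m)E_m)\big).$$
Moreover $|Y_{a_{m-1}}|+a_{m-1}w\le CN^{-\gamma}\Gamma_mE_m$. With $\omega_m=(t_{m-1}/c_{m-1})\Gamma_m\mu_m$, we conclude that
\begin{equation}\label{eq.lin}
|\zeta_{m-1}-\omega_m\zeta_m|+\big(E_{m-1}-2|\omega_m\zeta_m|\big)_+\le C(N_m^{-\gamma}+N_mE_m)\Gamma_mE_m .
\end{equation}

\step2 The noise is negligible. Take $u=0$ and $|\ell_{t'}|\le(t')^\eta$. Then $E_n=0$ and $\varepsilon_m\le c_{m-1}^{1+\eta}=N_m^{-bq(1+\eta)}$. Since $\Gamma_1\cdots\Gamma_m=(N_m/N_0)^\beta$, \eqref{eq.up} and \eqref{eq.param} give
$$c_0N_0^\beta|W_{a_0}|\le N_0^\beta E_0\le\sum_{m\ge1}C^mN_m^{\beta-bq(1+\eta)}=o(1).$$
This is where the condition $s<s_\alpha$ is used. By \eqref{eq.small}, we obtain
\begin{equation}\label{eq.det}
h_n(t,z)=\varphi\big(\bar x_{T-t},\dot{\bar x}_{T-t}\big)+o(1)\qquad\text{for all }z\in\R^d\times V_n .
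\end{equation}

\step3 Displacements are amplified linearly. Take $\ell=0$ and $z$ good, so that $|\omega_m|\ge\Gamma_m/(2\log N_m)$. Set $\delta_m=N_0^{-\beta}|\omega_1\cdots\omega_m|^{-1}$. Then
$$\delta_m\le N_m^{-\beta}\prod_{l\le m}2\log N_l\le N_m^{-(1+\beta)/2}.$$
Let $\delta=\delta_n$ and $|u|\le\delta$. We claim that for $m=n,n-1,\dots,0$,
$$E_m\le3|\zeta_m|\qquad\text{and}\qquad\zeta_m=u\prod_{l=m+1}^n\omega_l(1+r_l),$$
where $|r_l|\le C\big(N_l^{-\gamma}+N_l^{-(\beta-1)/2}\big)\log N_l$. Note that $\sum_l|r_l|=o(1)$. The claim holds for $m=n$, since $E_n=|u|$ and $\zeta_n=u$. If it holds for some $m\ge1$, then $E_m\le6\delta_m$ and $\Gamma_mE_m\le6|\omega_m\zeta_m|\log N_m$. So \eqref{eq.lin} gives the claim for $m-1$.

For $m=0$ we obtain $c_0N_0^\beta W^1_{a_0}=\pm(1+o(1))u/\delta$. The proposition follows from \eqref{eq.det}, applied at the point $z\oplus u$.
\end{proof}

\subsection{Proof of Theorem~\ref{th.2}}
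We call $\theta_i=ic_n$, for $i\ge1$ and $\theta_i\le T/2$, the \emph{grid times}. There are between $T/(4c_n)$ and $T/(2c_n)$ of them. Let $\mathscr W_n=[-2,2]^d\times V_n$.

\step1 Choice of a displacement. Fix a grid time $t$. Consider a line in the direction $x^1$ which meets $[-1,1]^d\times V_n$, and let $G$ be the set of good points of this intersection. By Proposition~\ref{pr.osc}, each point of $G$ is the centre of an interval $J$ of length at most $2/N_n$ such that
$$\int_J|h_n(t,\cdot)-a|\ge|J|/4\qquad\text{for every }a\in\mathbb C .$$
Take for $a$ the values of $h_n(t,\cdot)$ within distance $1/N_n$ of the centre, and average. This gives
$$\frac{N_n}4\int_{|u|\le2/N_n}\int_J|h_n(t,z\oplus u)-h_n(t,z)|\,dx^1du\ge|J|/8 .$$
By Vitali's covering lemma, some disjoint family of such intervals has total length at least $|G|/5$. Integrate over the lines, use Lemma~\ref{le.good}, and sum over the grid times. We find $u_n$ with $|u_n|\le2/N_n$ and
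\begin{equation}\label{eq.un}
\sum_i\int_{\mathscr W_n}|h_n(\theta_i,z\oplus u_n)-h_n(\theta_i,z)|\,dz\ge c_*T,
\end{equation}
where $c_*>0$ depends only on $d$.

\step2 Two approximate solutions. Let $X^n$ solve \eqref{eq.Lan} with force $F^n$, with $X^n_0$ uniform on the ball $\{|z|\le5\sqrt d\}$. Let $m_0$ be the value of this uniform density. Let $\tilde X^n$ have the same starting point and the same noise, with one modification: at each grid time at which its velocity lies in $V_n$, it is moved from $z$ to $z\oplus u_n$. This shear preserves Lebesgue measure. So $X^n_t$ and $\tilde X^n_t$ both have densities at most $m_0$.

Let $\theta$ be the first grid time at which $v^n\in V_n$, with $\theta=\infty$ if there is none. The two processes agree before $\theta$. We claim that for Borel sets $E\subset\mathscr W_n$,
\begin{equation}\label{eq.hit}
\tfrac12m_0|E|\le\PP[\theta=\theta_i,\ X^n_{\theta_i}\in E]\le m_0|E| .
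\end{equation}
The upper bound is clear. By time reversal and \eqref{eq.small}, with probability at least $1/2$ we have $|L_{\theta_i}-L_{\theta_i-t}|\le t^\eta$ for all $t\le\theta_i$. For such a noise path, follow any point of $\mathscr W_n$ backwards from time $\theta_i$. At time $0$ it lies in the ball. At each earlier grid time $\theta_i-t$, it satisfies $v^1\le c_n/10-0.9t+t^\eta<0$. Since the flow preserves Lebesgue measure, the lower bound follows.

In the same way, if $|L_{\theta+t}-L_\theta|\le t^\eta$ for all $t\le T$, then $\tilde X^n$ is not shifted again after time $\theta$. Define
$$\Delta_n=\one_{\theta<\infty,\ X^n_\theta\in\mathscr W_n}\ \E\big[\varphi(\tilde X^n_T)-\varphi(X^n_T)\,\big|\,\mathcal F_\theta\big].$$
On the event in the indicator, the Markov property and \eqref{eq.small} give
$$\Delta_n=h_n(\theta,X^n_\theta\oplus u_n)-h_n(\theta,X^n_\theta)+o(1).$$
By \eqref{eq.hit}, this event has probability at most $Cm_0T$. With \eqref{eq.un} and \eqref{eq.hit}, we get $\E|\Delta_n|\ge(c_*/2-o(1))m_0T$. We now fix $N_0$ so large that all the previous estimates hold and $\E|\Delta_n|\ge c_*m_0T/4$ for every $n$.

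\step3 Switching and passage to the limit. There is $a\in\{\pm1,\pm i\}$ such that $\E[({\rm Re}\,a\Delta_n)_+]\ge c_*m_0T/16$ along a subsequence. Define $Z^n=\tilde X^n$ on the event $\{{\rm Re}\,a\Delta_n>0\}$, and $Z^n=X^n$ otherwise. This event belongs to $\mathcal F_\theta$ and the two processes agree before $\theta$, so $Z^n$ is adapted. Its densities are at most $2m_0$. It solves \eqref{eq.Lan} with force $F^n$, up to shifts in position of total size at most $T/(c_nN_n)$, which tends to $0$. By construction,
$$\E\,{\rm Re}\,a\varphi(Z^n_T)-\E\,{\rm Re}\,a\varphi(X^n_T)\ge c_*m_0T/16 .$$
By Lemma~\ref{le.comp}, along a further subsequence, $X^n$ and $Z^n$ converge in law to weak solutions with force $-\nabla U$. These have the same initial law, and densities at most $2m_0$. They are almost surely continuous at time $T$, so the last inequality passes to the limit. Their laws at time $T$ are therefore different. \qed

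\section{Compactness of the killed semigroup and quasi-stationary distributions}

Let $\mathscr O\subset\R^d$ be a nonempty, bounded, connected open set, with an arbitrary boundary. Let $\mathscr D=\mathscr O\times\R^d$ and $T_{\mathscr D}=\inf\{t\ge0:x_t\notin\mathscr O\}$. For $f\in L^1(\mathscr D)$, let $Q_tf$ be the density of $\PP_f[X_t\in\cdot\,,\,t<T_{\mathscr D}]$, where $\PP_f$ is defined in the note after Theorem~\ref{th.1}. A probability density $g$ on $\mathscr D$ is \emph{quasi-stationary} if $Q_tg$ is a positive multiple of $g$ for all $t$.

\begin{theorem}\label{th.3}
Let $\alpha\in(0,2)$ and let $L$ be the RI$\alpha$S process. Let $F\in L^\infty\cap H^s_{\rm loc}(\R^d)$ be independent of time, with $s\ge0$ and $s>s_\alpha$.
\begin{enumerate}
\item[$\bullet$] For $1<p<\infty$, $(Q_t)$ is an irreducible positive $C_0$-semigroup on $L^p(\mathscr D)$, and $Q_t$ is compact for $t>0$.
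\item[$\bullet$] There is a unique quasi-stationary density $g$ in $\bigcup_{p>1}L^p(\mathscr D)$. It is positive almost everywhere, and $Q_tg=e^{-\lambda t}g$ for some $\lambda>0$.
\item[$\bullet$] For each $p>1$ there is $\delta>0$ such that every probability density $f\in L^p(\mathscr D)$ satisfies
$$\big\|\PP_f[X_t\in\cdot\,|\,t<T_{\mathscr D}]-g(z)\,dz\big\|_{TV}\le C_fe^{-\delta t},\qquad t\ge0 .$$
\end{enumerate}
\end{theorem}

Here irreducible means that $L^p(E)$ is invariant only if $E$ or $\mathscr D\setminus E$ is a null set. For Brownian noise, quasi-stationarity of kinetic processes was established in \cite{GNW,LRR}, and in \cite{CLRRV} for coefficients of low regularity. For stable noise it was established in \cite{BGNW}, for all initial laws, with a smooth drift when $\alpha\le1$. That proof rests on the strong Feller property. This property is not available for a process defined from almost every point, and we work in $L^p$ instead. Step 1 below is the argument of \cite[Section 2]{BGNW}.

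\begin{proof}
By Theorem~\ref{th.1} and its note, $(Q_t)$ is a positive semigroup with $\|Q_tf\|_1\le\|f\|_1$ and $\|Q_tf\|_\infty\le e^{d\Lambda t}\|f\|_\infty$. It extends to $L^p$, $1<p<\infty$, by interpolation. The paths are right-continuous, so $Q_tf\to f$ weakly as $t\to0$. Hence the semigroup is strongly continuous.

\step1 Large velocities. On $\mathscr D$, the drift is at most $C(1+|v|)$. So there is $t_*>0$ such that for $t\le t_*$, on the event $\{t<T_{\mathscr D}\}$,
$$\sup_{u\le t}|v_u-v_0|\le\tfrac12(1+|v_0|)+2S_t\qquad\text{and}\qquad t|v_0|\le{\rm diam}\,\mathscr O+t\sup_{u\le t}|v_u-v_0| .$$
Thus $\sup_{u\le t}|v_u|\le C(t^{-1}+S_t)$ on this event. The variable $S_t$ is independent of $X_0$, and $\PP[S_t>R]\le CR^{-\alpha}$. Hence, locally uniformly in $t\in(0,t_*]$,
\begin{equation}\label{eq.tail}
\|\one_{|v|>R}\,Q_tf\|_1\le C_tR^{-\alpha}\|f\|_1,\qquad\|Q_tf\|_1\le C_t\int(1+|v|)^{-\alpha}|f|\,dz .
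\end{equation}

\step2 Compactness. For $f\in L^2(\mathscr D)$, let $f_t$ be its evolution without killing. The $L^2$ energy inequality for the mollified equation passes to the limit by Theorem~\ref{th.1}.b. It bounds $(f_t)$ in $L^2([0,1]\times\R^d_x;H^{\alpha/2}_v)$ by $C\|f\|_2$. Moreover,
$$(\partial_t+v\cdot\nabla_x)f_t=-{\rm div}_v\big((F+\Theta)f_t\big)-(-\Delta_v)^{\alpha/2}f_t .$$
We recall the averaging lemma of \cite{DL2}. If a family is bounded in $L^2_{\rm loc}$ and its image under $\partial_t+v\cdot\nabla_x$ is locally bounded in $L^2_{t,x}H^{-2}_v$, then its averages against any $\psi\in C_c^\infty(\R^d_v)$ are relatively compact in $L^2_{\rm loc}$. Together with the $H^{\alpha/2}_v$ bound, this shows that for $t\le t_*\wedge1$ the map
$$f\mapsto\big(\one_{|v|\le R}\,f_u\big)_{t/2<u<t}$$
is compact from $L^2(\mathscr D)$ to $L^2((t/2,t)\times\mathscr D)$.

Between $L^2$ spaces, a positive operator dominated by a compact operator is compact \cite{DF}. So we may replace $f_u$ by $Q_uf$ in this map. By \eqref{eq.tail} and interpolation, we may then remove the cut-off $\one_{|v|\le R}$. If $f^n\to0$ weakly in $L^2(\mathscr D)$, it follows that
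$$\|Q_tf^n\|_2^2\le\frac Ct\int_{t/2}^t\|Q_uf^n\|_2^2\,du\to0 .$$
Thus $Q_t$ is compact on $L^2$ for small $t$, and hence for all $t>0$. By interpolation it is compact on $L^p$ for $1<p<\infty$.

\step3 Irreducibility. Suppose that $L^p(E)$ is invariant. Choose $\pi(d\xi)=ce^{-|\xi|^2}d\xi$ with $c>0$ and $\pi\le\nu/2$, and let $Jf$ be the convolution of $f$ with $\pi$ in the variable $v$. The L\'evy measure $\nu-\pi$ satisfies \HN. Let $(Q'_t)$ be the corresponding killed semigroup, which is also strongly continuous. Interlace the solutions driven by $\nu-\pi$ with independent jumps of intensity $\pi$. Given these jumps, the density at time $t$ is still at most $e^{d\Lambda t}\|f\|_\infty$. So this construction gives the regular solution driven by $L$. Keeping only the event that there is exactly one added jump, we obtain
$$Q_tf\ge e^{-t\pi(\R^d)}\int_0^tQ'_{t-u}JQ'_uf\,du,\qquad f\ge0 .$$
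Divide by $t$ and let $t\to0$. This shows that $J$ preserves $L^p(E)$. Hence $E=E_0\times\R^d$ up to a null set, for some $E_0\subset\mathscr O$.

Now take $f=\one_{E_0}(x)\one_{|v|\le1}$ and $\psi=a(x)\chi(v)$, where $a\in C_c^\infty(\mathscr O)$ and $\chi\in C_c^\infty(\{|v|<1\})$ are nonnegative. Since $Q_tf\le e^{d\Lambda t}\one_{E_0}$, we have $\langle Q_tf,\psi\rangle\le e^{d\Lambda t}\langle f,\psi\rangle$. Let $\mathcal L$ be the generator of \eqref{eq.Lan}. As $\psi$ vanishes at the exit point, It\^o's formula gives $\langle Q_tf-f,\psi\rangle=\int_0^t\langle Q_uf,\mathcal L\psi\rangle\,du$. Letting $t\to0$, we get $\langle f,\mathcal L\psi\rangle\le d\Lambda\langle f,\psi\rangle$. The transport term is the only term of $\mathcal L\psi$ which involves $\nabla a$. Therefore
$$\Big(\int v\chi\,dv\Big)\cdot\int_{E_0}\nabla a\,dx\le C_\chi\int a\,dx .$$
Choosing $\int v\chi\,dv=\pm\ee_i$ shows that $\one_{E_0}$ has a bounded distributional gradient in $\mathscr O$. So it has a continuous version, which is constant because $\mathscr O$ is connected.

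\step4 Conclusion. We use the following form of the Krein--Rutman theorem, see \cite{dP} and \cite[Chapters C-III and C-IV]{Are}. Let $(Q_t)$ be an irreducible positive $C_0$-semigroup on $L^p$, $1<p<\infty$, with $Q_t$ compact for $t>0$. Then there are $\lambda\in\R$, $\delta>0$, and almost everywhere positive functions $g\in L^p$ and $\phi\in L^{p'}$, such that $Q_tg=e^{-\lambda t}g$ and
$$\|e^{\lambda t}Q_tf-\langle f,\phi\rangle g\|_p\le Ce^{-\delta t}\|f\|_p .$$
A probability density in $L^p$ lies in $L^{\tilde p}$ for all $\tilde p\in[1,p]$. So we may take $p$ so close to $1$ that $\alpha p'>d$. By \eqref{eq.tail}, $Q_{t_*}$ is then bounded from $L^p$ to $L^1$. Hence $g\in L^1$, and the last estimate holds with the $L^1$ norm on the left-hand side for $t\ge t_*$. Normalize $g$ so that $\|g\|_1=1$. Since $\langle f,\phi\rangle>0$ for every probability density $f\in L^p$, the convergence in total variation follows. It shows that $g$ does not depend on $p$ and is the only quasi-stationary density in $\bigcup_{p>1}L^p$. Finally, \eqref{eq.tail} gives $\|Q_{t_*}(g\one_{|v|>R})\|_1<\|g\one_{|v|>R}\|_1$ for large $R$. Hence $\|Q_{t_*}g\|_1<1$, and $\lambda>0$.
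\end{proof}

\end{document}
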